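\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[Universality for gluing cascades]{Universality for cascades of gluing bifurcations in Lorenz-like flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cascades of homoclinic gluing bifurcations predicted by Arneodo, Coullet and Tresser occur in open sets of families of symmetric analytic vector fields, with universal scaling constants determined by the saddle index. For doubling cascades the index has to be close to $1$ or to $2$; for $p$-tupling cascades with large $p$ it may be any number greater than $1$.
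\end{abstract}

\maketitle

\section{Preliminaries and statements of results}

Vector fields with the symmetry of the Lorenz equations have a route to chaos of their own, discovered by Arneodo, Coullet and Tresser \cite{ACT} in 1981. Two attracting periodic orbits, mirror images of each other, become homoclinic loops of a saddle and are glued into one orbit. This orbit gives way to a new asymmetric pair, which is glued in its turn, and so on, the loops doubling in length each time. The prediction of \cite{ACT} (see also \cite{LZ,CCT}) is that the gluing parameters converge geometrically at a universal rate. Unlike the Feigenbaum constant, this rate should be a function of the \emph{saddle index} $\nu>1$, the ratio of the leading contraction and expansion rates at the equilibrium.

The prediction comes from replacing the return map of the flow by the model $x\mapsto\sign(x)(|x|^\nu-c)$, which the symmetry reduces to the unimodal family
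$$x\mapsto c-|x|^\nu .$$
Universality for this family was established by Collet, Eckmann and Lanford \cite{CEL} for $\nu$ near $1$, and by Lanford, Sullivan, McMullen and Lyubich \cite{La,Su,McM,Ly} for $\nu=2$. Gorbovickis and Yampolsky \cite{GY} proved hyperbolicity of renormalization for $\nu$ near an even integer. A one-dimensional model of a related homoclinic cascade was treated by Homburg and Young \cite{HY}.

We know of no proof of the scaling law for the vector fields themselves. Collet, Eckmann and Koch \cite{CEK} carried ordinary period doubling to higher dimensions, but their theory concerns analytic maps, whereas our return map is singular along the stable manifold of the saddle. The saddle need not be linearizable, and an invariant foliation, when it exists, is in general only finitely differentiable. In addition, the index changes with the parameter, so that the successive bifurcations of one cascade have different critical exponents.

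Our proof uses neither a linearization of the saddle nor a foliation. We extend the passage near the saddle to complex time, and show that the rescaled return maps form a holomorphic family of pseudo-orbits of one-dimensional renormalization, with exponentially decreasing errors. The drift of the index is one more such error. Here we use the fact, due to \cite{GY}, that renormalization depends analytically on the exponent.

Theorem~\ref{main} below finds infinitely many universal cascades in every generic symmetric unfolding of a singular cycle with a suitable index, in any dimension and without an assumption of strong dissipation. Corollary~\ref{poly} gives robust polynomial examples. For doubling cascades whose index is far from both $1$ and $2$ we do not prove the prediction; Theorem~\ref{reduction} reduces it to a statement about interval maps.

\subsection{Singular cycles and gluing bifurcations}

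Let $S$ be a linear involution of $\bbR^d$, $d\ge3$. Let $X_\mu$ be a family of vector fields, real analytic in the point and in the parameter $\mu$, such that $S_*X_\mu=X_\mu$.

\begin{definition}
An equilibrium $O=S(O)$ of $X_0$ is a \emph{Lorenz-like saddle} if
\begin{enumerate}[(i)]
\item $DX_0(O)$ has simple real eigenvalues $\lambda^u>0>-\lambda^s$, and the real parts of its other eigenvalues are smaller than $-\lambda^s$;
\item $S=-1$ on the eigenline $E^u$ of $\lambda^u$, and $S=1$ on the eigenline $E^s$ of $-\lambda^s$.
\end{enumerate}
The saddle persists for small $\mu$, and its \emph{index} is $\nu(\mu)=\lambda^s/\lambda^u$.
\end{definition}

The unstable manifold of $O$ consists of $O$ and two separatrices $\Gamma$ and $S\Gamma$. The orbits that approach $O$ faster than $e^{-\lambda^st}$ form the strong stable manifold $W^{ss}(O)$. Along $\Gamma$ there is a unique invariant field of $2$-planes which contain the flow direction and tend to $E^u\oplus E^s$ at $O$. We call them the \emph{leading planes}.

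\begin{definition}\label{cycle}
The family $X_\mu$ is a \emph{generic unfolding of a singular cycle} through a Lorenz-like saddle $O$ if at $\mu=0$ the following holds:
\begin{enumerate}[(i)]
\item $\Gamma\subset W^s(\gamma)$, where $\gamma$ is a hyperbolic periodic orbit with exactly one multiplier $\Lambda$ outside the unit circle;
\item $W^u(\gamma)$ meets $W^s(O)$ transversally along an orbit $\eta\not\subset W^{ss}(O)$;
\item the leading planes are transverse to $W^s(\gamma)$;
\item as $\mu$ varies, $\Gamma$ crosses $W^s(\gamma)$ with non-zero speed.
\end{enumerate}
\end{definition}

This bifurcation has codimension one among symmetric fields; see \cite{BLMP,PR} for singular cycles in general. A \emph{$k$-excursion} is an orbit segment that leaves the vicinity of $O$ along $\Gamma$, makes $k$ turns near $\gamma$ and comes back along $\eta$, or the mirror image of such a segment. The cross-sections between which the turns are counted will be fixed in Section~\ref{sec2}. There we also fix a cross-section $\Sigma$ to $\eta$, and an analytic coordinate $x$ on $\Sigma$ whose zero set is $W^s_{loc}(O)\cap\Sigma$.

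\begin{definition}
If $\Gamma$ begins with $q$ consecutive $k$-excursions, we write $x^{(q)}$ for the value of $x$ at the end of the last one, after applying $S$ if it ends on $S\Sigma$. A \emph{gluing of type $(k,q)$} is a parameter at which $x^{(q)}=0$.
\end{definition}

At a gluing, both $\Gamma$ and $S\Gamma$ are homoclinic loops.

\subsection{Universal cascades}

\begin{theorem}[{\bf Universality of gluing cascades}]\label{main}
Let $p$ and $J$ be as in one of the following cases:
\begin{enumerate}[(a)]
\item $p=2$ and $J=(1,1+\eps_*)\cup(2-\eps_*,2+\eps_*)$, where $\eps_*>0$ is a small absolute constant;
\item $J\Subset(1,\infty)$ is any open interval, and $p\ge p_0(J)$.
\end{enumerate}
There are real analytic functions $\delta_p\colon J\to(1,\infty)$ and $\beta_p\colon J\to(-1,0)$ with the following property. Let $X_\mu$ be a generic unfolding of a singular cycle with $\nu(0)\in J$. Then for every large $k$ there are real parameters $\mu_{k,\infty}$ and $\mu_{k,l}$, $l\ge l_0(k)$, such that $\mu_{k,\infty}\to0$ as $k\to\infty$ and, with $\nu=\nu(\mu_{k,\infty})$:
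\begin{enumerate}[(i)]
\item (the cascade): $\mu_{k,l}$ is a gluing of type $(k,p^l)$ and a simple zero of $x^{(p^l)}$. No gluing of type $(k,q)$ with $q\le p^l$ lies strictly between $\mu_{k,l}$ and $\mu_{k,\infty}$.
\item (parameter scaling): for some $C_k\neq0$,
$$\lim_{l\to\infty}\delta_p(\nu)^l\,(\mu_{k,l}-\mu_{k,\infty})=C_k .$$
\item (phase scaling): at $\mu_{k,\infty}$ the separatrix $\Gamma$ makes infinitely many $k$-excursions, and
$$\lim_{l\to\infty}x^{(p^{l+1})}/x^{(p^l)}=\beta_p(\nu).$$
\end{enumerate}
Moreover, $\delta_2(2)=4.669\ldots$ is the Feigenbaum constant, and
\begin{equation}\label{asymp}
\lim_{\nu\to1}\delta_2(\nu)=2,\qquad \lim_{p\to\infty}\frac1p\log\delta_p(\nu)=\frac{\nu}{\nu-1}\log2\nu .
\end{equation}
\end{theorem}

\begin{corollary}[{\bf Robust polynomial examples}]\label{poly}
For every $\nu\in J$ there is a one-parameter family of symmetric polynomial vector fields in $\bbR^3$, with a saddle of index $\nu$, that contains infinitely many cascades as in Theorem~\ref{main}. Every symmetric analytic family that is $C^2$-close to it on a suitable compact set also contains infinitely many such cascades.
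\end{corollary}

\begin{proof}
Let $S(u,y,z)=(-u,-y,z)$. The construction of geometric Lorenz flows (see \cite{Ro}) gives a smooth symmetric family which equals $(u,-2\nu y,-\nu z)$ near the origin and has the return map
$$(u,y)\mapsto\Big(\sign(u)\big((2+\mu)|u|^\nu-1\big),\ \tfrac12\sign(u)+\tfrac14y|u|^{2\nu}\Big)$$
on a neighborhood of the square $|u|,|y|\le1$ in the plane $z=1$. The separatrix $\Gamma$ arrives at $(-1,\frac12)$, where its leading plane contains $\partial_u$. For $\mu=0$ the line $u=-1$ is the stable manifold of a saddle fixed point, and it moves with speed $1/(2\nu-1)$ as $\mu$ varies. The unstable manifold of that point contains a graph over $u$ which crosses $u=0$, and $W^{ss}(O)$ is locally the $y$-axis. So the conditions of Definition~\ref{cycle} hold. They are $C^2$-open, up to a shift of the parameter. Now approximate the family by a polynomial one in the $C^3$ sense, average over $S$, and restore the $1$-jet at the origin.
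\end{proof}

\subsection{Renormalization of interval maps}

A holomorphic object is called \emph{real} if it commutes with complex conjugation. For a real number $x\ne0$ we put $[x]=|x|$. If $x$ is a non-vanishing real holomorphic function of some variables, then $[x]=\pm x$, $\log[x]$ and $[x]^\nu$ are defined by analytic continuation from the real points.

Let $\Omega\ni0$ be a bounded convex domain in $\bbC$, symmetric about $\bbR$, and let $\cB$ be the Banach space of bounded holomorphic functions on $\Omega$. A function $\psi$ and an exponent $\nu$ define the map $f_\psi(x)=\psi(|x|^\nu)$. Given an integer $q\ge1$ and a number $\beta\ne0$, set
\begin{equation}\label{comp}
t_0=[\beta]^\nu T,\quad x_i=\psi(t_{i-1}),\quad t_i=[x_i]^\nu,\qquad \psi^{q,\beta}(T)=x_q/\beta .
\end{equation}
Thus $\psi^{q,\beta}$ represents the map $\beta^{-1}f_\psi^q(\beta x)$. The pair $(q,\beta)$ is \emph{admissible} for $\psi$ if, for all $T$ in a neighborhood of $\overline\Omega$, the points $t_0,\dots,t_{q-1}$ lie in the domain of $\psi$ and $x_1,\dots,x_{q-1}$ are non-zero. Admissibility survives small complex perturbations of $(\psi,\beta,\nu)$, and $\psi^{q,\beta}\in\cB$ depends holomorphically on these data. If in addition $(q',\beta')$ is admissible for $\psi^{q,\beta}\in\cB$, then $(qq',\beta\beta')$ is admissible for $\psi$. We write $\psi_c(T)=c-T$, with domain $\bbC$.

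\begin{definition}\label{scheme}
A \emph{universality scheme} of period $p\ge2$ and exponent $\nu_0>1$ consists of a domain $\Omega$, a real $\psi_*\in\cB$ with $\psi_*'(0)\neq0$, and a real holomorphic function $\beta(\psi,\nu)$ defined near $(\psi_*,\nu_0)$. Its value $\beta_*$ at this point satisfies $0<|\beta_*|<1$, the pair $(p,\beta_*)$ is admissible for $\psi_*$, and for $\nu=\nu_0$ the operator
$$\cR_\nu\psi=\psi^{p,\beta(\psi,\nu)}$$
has the following properties.
\begin{enumerate}[(U1)]
\item $\psi_*$ is a fixed point, and the spectrum of $D\cR_\nu(\psi_*)$ consists of a simple eigenvalue $\delta>1$ and a compact subset of the open unit disk $\bbD$. We parametrize the local unstable manifold by a real holomorphic map $W_\nu$ with $\cR_\nu W_\nu(\zeta)=W_\nu(\delta\zeta)$ and $W_\nu'(0)\ne0$.
\item There are $n\ge0$, $c_*\in\bbR$ and a real holomorphic function $\beta_0(c)$ near $c_*$, such that $(p^n,\beta_0(c))$ is admissible for $\psi_c$ and the curve $c\mapsto\psi_c^{p^n,\beta_0(c)}$ crosses the local stable manifold transversally at $c_*$.
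\item There is a real $\zeta_*\neq0$ such that for all large $j$ the functions $\zeta\mapsto f^i_{W_\nu(\zeta)}(0)$, $1\le i\le p^j$, are defined on the segment from $0$ to $\zeta_j=\zeta_*\delta^{-j}$. They have no zeros there, except that the last one has a simple zero at $\zeta_j$.
\end{enumerate}
\end{definition}

\begin{remark}\label{onej}
We have $f^p_{W_\nu(\zeta)}(\beta x)=\beta f_{W_\nu(\delta\zeta)}(x)$, and the intermediate points of this composition are non-zero by admissibility. So the property in (U3) passes from $j$ to $j+1$. For the same reason, if $\cR_\nu$ is given by admissible pairs on a larger open set, it is enough to check (U2), and (U3) for one $j$, on the stable and unstable manifolds in that set.
\end{remark}

The next statement is the continuation principle of \cite{GY}, in the form we need.

\begin{proposition}\label{open}
A universality scheme continues to all real $\nu$ near $\nu_0$. The fixed point, $W_\nu$, $\delta(\nu)$ and $\beta_*(\nu)$ depend holomorphically on $\nu$.
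\end{proposition}

\begin{proof}
The operator is holomorphic in $(\psi,\nu)$. Hence the hyperbolic fixed point, its simple eigenvalue and its local invariant manifolds depend holomorphically on $\nu$. Property (U2) is open, and so is (U3) for a single $j$. Apply Remark~\ref{onej}.
\end{proof}

Theorem~\ref{main} is the combination of the following two theorems.

\begin{theorem}[{\bf From interval maps to flows}]\label{reduction}
Suppose that there is a universality scheme of period $p$ and exponent $\nu_0$. Then statements (i)--(iii) of Theorem~\ref{main} hold for every generic unfolding of a singular cycle with $\nu(0)=\nu_0$, with the constants $\delta(\nu)$ and $\beta_*(\nu)$ of Proposition~\ref{open}.
\end{theorem}

\begin{theorem}\label{schemes}
In cases (a) and (b) of Theorem~\ref{main} there are universality schemes of period $p$ for all exponents in $J$. Their constants form analytic functions $\delta_p$ and $\beta_p<0$ on $J$, and \eqref{asymp} holds.
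\end{theorem}

The one deep result that we quote is the classical theory of the Feigenbaum fixed point \cite{La,Su,McM,Ly}. The numerical bounds are from \cite{La} and the transversality statements are from \cite{Ly}. For the passage from quadratic-like germs to thin neighborhoods of the interval, see \cite{FMP}.

\begin{theorem}\label{classical}
Let $\nu=p=2$ and $\beta(\psi)=f_\psi^2(0)$, and let $\Omega$ be the $r$-neighborhood of $[0,1]$ with $r$ small. The operator $\cR_2$ has a real fixed point $\psi_*$ with $\psi_*(0)=1$, $\beta_*=-0.3995\ldots$, and $-1.6<\psi_*'<0$ on $[0,1]$. It satisfies (U1) with $\delta=4.669\ldots$. The renormalizations of the Feigenbaum quadratic polynomial converge to $\psi_*$ near $\overline\Omega$, and high renormalizations of the quadratic family cross the stable manifold transversally. The local unstable manifold is transverse to the hybrid classes, and the holonomy along them identifies its real part with a neighborhood of the Feigenbaum parameter in the real quadratic family.
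\end{theorem}

\section{Proof of Theorem~\ref{reduction}}\label{sec2}

The proof rests on two lemmas. The first describes a single return of the flow, and the second describes its high renormalizations. We begin with the notation.

Let $\Pi$ be a cross-section to $\Gamma$ and $\Sigma$ a cross-section to $\eta$, both near $O$. We use coordinates $w\in\bbR\times\bbR^{d-2}$ on $\Pi$ and $(x,y)\in\bbR\times\bbR^{d-2}$ on $\Sigma$, analytic in $\mu$. They are chosen so that $\Gamma\cap\Pi=\{0\}$ and $W^s_{loc}(O)\cap\Sigma=\{x=0\}$, and so that $\eta\cap\Sigma=\{0\}$ for $\mu=0$. An orbit that starts on $\Sigma$ with $x\neq0$ passes the saddle and reaches $\Pi$ or $S\Pi$. Applying $S$ in the second case, we get a map $D\colon\Sigma\setminus\{x=0\}\to\Pi$. Let $G$ be the map from $\Pi$ to $\Sigma$ along a $k$-excursion, and put
$$G_q=G\circ(D\circ G)^{q-1},\qquad g_{q,\eps}(T,Z)=\eps^{-1}\,x\circ G_q\big([\eps]^\nu T,[\eps]^\nu Z\big).$$
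Here and below $\nu=\nu(\mu)$. Note that $x^{(q)}=x\circ G_q(0)$.

\begin{lemma}[The first return]\label{first}
The sections and coordinates can be chosen so that the following holds.
\begin{enumerate}[(i)]
\item For some $\kappa>0$, each of the two branches of $D$ extends holomorphically to small complex $(x,y,\mu)$ with $|\arg[x]|<\kappa\log(1/|x|)$, and there
\begin{equation}\label{dulac}
D(x,y)=[x]^\nu\big((1,0)+O(|x|^\kappa)\big).
\end{equation}
\item There are a linear form $\ell$ and non-zero real numbers $\mu_k$, $r_k$, $\eps(k)$, all tending to $0$ as $k\to\infty$, such that for $\mu=\mu_k+r_kc$
$$g_{1,\eps(k)}(T,Z)\longrightarrow c-T+\ell(Z)$$
uniformly on compact sets of complex $(T,Z,c)$. The $y$-component of $G$ at the same points tends to $0$.
\end{enumerate}
\end{lemma}

In what follows, $G$ is only evaluated on a fixed compact set in the coordinates of (ii). So for large $k$ its $y$-component is always in the range allowed by (i).

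\begin{definition}
The map $G_q$ is \emph{$\sigma$-flat at the scale $\eps$} if
$$|\eps|^\kappa\le\sigma^3,\qquad |\arg[\eps]|\le\tfrac\kappa2\log(1/|\eps|),$$
the function $g_{q,\eps}$ is defined, holomorphic and bounded on $\Omega\times\{|Z|<\sigma^2\}$, and $|g_{q,\eps}(T,Z)-g_{q,\eps}(T,0)|\le\sigma$ there. The function $\psi=g_{q,\eps}(\cdot,0)\in\cB$ is the \emph{profile} of $G_q$.
\end{definition}

By the Schwarz lemma, a flat map satisfies
\begin{equation}\label{schwarz}
|g_{q,\eps}(T,Z)-\psi(T)|\le|Z|/\sigma .
\end{equation}
Let $\eps X_1,\eps X_2,\dots$ be the $x$-coordinates of the images of a point under $G_q,G_{2q},\dots$. By \eqref{dulac}, $X_{i+1}$ is the value of $g_{q,\eps}$ at a point $([X_i]^\nu,0)+O(\sigma^3)$. Hence
\begin{equation}\label{shadow}
X_{i+1}=\psi([X_i]^\nu)+O(\sigma^2),
\end{equation}
provided that $\|\psi\|$ and $\log[X_i]$ are bounded, $[X_i]^\nu$ lies in a given compact subset of $\Omega$, and $\sigma$ is small in terms of these bounds.

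\begin{lemma}[High renormalizations]\label{high}
After a linear change of the variable $\zeta$ in $W_\nu$, there are integers $n_0$ and $N$ such that the following holds for every large $k$. There exist real numbers $\mu_\infty=\mu_k+O(r_k)$ and $C\ne0$, real univalent maps $M_n\colon\bbD\to\bbC$ converging uniformly to $\mu_\infty$, and numbers $\sigma_n\to0$, such that, with $q_n=p^{n_0+nN}$ and $\nu_\infty=\nu(\mu_\infty)$:
\begin{enumerate}[(i)]
\item for $\mu=M_n(\zeta)$ the map $G_{q_n}$ is $\sigma_n$-flat at a scale $\eps_n$ which is a real holomorphic function of $\zeta$, and its profile converges to $W_{\nu_\infty}(\zeta)$ uniformly in $\zeta$;
\item $\mu_\infty=M_n(z_n)$ with $z_n\to0$, and
$$\delta(\nu_\infty)^{nN}\big(M_n(\zeta)-\mu_\infty\big)\to C\zeta\qquad\text{uniformly for }|\zeta|\le1/2.$$
\end{enumerate}
\end{lemma}

\subsection{The first return}

For real arguments, estimates of the type \eqref{dulac} go back to Shilnikov, see \cite{SSTC}. Part (ii) is an analogue of the rescaling near a homoclinic tangency \cite{PT}.

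\begin{proof}[Proof of Lemma~\ref{first}]
(i) Straighten the local stable and unstable manifolds of $O$ by a change of coordinates that is analytic in the point and in $\mu$ and commutes with $S$. We get coordinates $(u,w)\in\bbR\times\bbR^{d-1}$ in which $W^s=\{u=0\}$, $\Gamma$ is the half-axis $\{w=0,\ u>0\}$, and $S(u,w)=(-u,Sw)$. After dividing the field by a positive $S$-invariant analytic function, it takes the form
$$\dot u=u,\qquad \dot w=(A-\nu)w+Q(u,w)w,\qquad Q=O(|u|+|w|).$$
The matrix $A$ has a simple eigenvalue $0$ with an eigenvector $e=Se$, and its other eigenvalues have negative real parts. All of these objects are holomorphic in $\mu$. There is $a>0$ such that, for small complex $\mu$ and for $t$ in a thin sector about $\bbR_+$,
$$e^{At}=P+O(e^{-a|t|}),\qquad |e^{-t}|,\ |e^{-\nu t}|\le e^{-a|t|},$$
where $P$ is the spectral projection onto $\bbC e$.

No eigenvalue of $A$ is a positive integer. So the Fuchsian equation
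$$uE'(u)=\big(A+Q(u,0)\big)E(u),\qquad E(0)=e,$$
has a unique holomorphic solution near $0$. By uniqueness, $SE(-u)=E(u)$. The leading planes are spanned by $\partial_u$ and $(0,E(u))$.

Fix a small $\rho>0$. For $\tau$ in the sector and small $w_0$, follow the orbit of $(\pm\rho e^{-\tau},w_0)$ along the complex time segment $[0,\tau]$. Then $u(t)=\pm\rho e^{t-\tau}$, and $v(t)=e^{\nu t}w(t)$ solves
\begin{equation}\label{duhamel}
v(t)=e^{At}w_0+\int_0^te^{A(t-s)}\,Q\big(u(s),e^{-\nu s}v(s)\big)\,v(s)\,ds .
\end{equation}
While $v=O(|w_0|)$, the Lipschitz constant of the term $Qv$ with respect to $v$ has integral $O(\rho+|w_0|)$ over $[0,\tau]$. By Gronwall's inequality, the solution exists on the whole segment and $v=O(|w_0|)$. For the same reason it depends in a Lipschitz way, uniformly in $\tau$, on its initial value and on $L^1$-perturbations of the equation. We use this on each half of the segment.

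On $[0,\tau/2]$, replacing $u$ by $0$ is a perturbation of size $O(e^{-a|\tau|/2})$. For $u=0$ the term $Qv$ is $O(e^{-a|s|})$, so \eqref{duhamel} gives
$$v(t)=z(w_0)\,e+O(e^{-a|t|/2}).$$
The function $z$ is real and holomorphic in $(w_0,\mu)$, and it does not depend on the direction of $t$ in the sector. Its zero set is $W^{ss}(O)$.

On $[\tau/2,\tau]$, replacing $Q(u,w)$ by $Q(u,0)$ is again a perturbation of size $O(e^{-a|\tau|/2})$. The resulting linear equation has the solution $z(w_0)E(u(t))$, which differs from $v$ at $t=\tau/2$ by $O(e^{-a|\tau|/4})$. Therefore
\begin{equation}\label{exit}
w(\tau)=e^{-\nu\tau}\big(z(w_0)E(\pm\rho)+O(e^{-a|\tau|/4})\big).
\end{equation}

Let $\Pi=\{u=\rho\}$, with linear coordinates in which $E(\rho)=(1,0)$. Take $\Sigma$ through a point of $\eta$ close to $O$. Since $\eta\not\subset W^{ss}(O)$, we can choose the sign of $e$ so that $z>0$ at that point. Set $x=\rho^{-1}u\,z(w)^{1/\nu}$ on $\Sigma$, and complete $x$ to a system of coordinates $(x,y)$. Then $[x]^\nu=e^{-\nu\tau}z(w_0)$ and $\tau=-\log[x]+O(1)$. As $SE(-\rho)=E(\rho)$, formula \eqref{exit} gives \eqref{dulac} for both branches, if $\kappa$ is small.

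(ii) On a small cross-section to $\gamma$ choose real holomorphic coordinates $(\xi,\omega)$, depending holomorphically on $\mu$, which straighten the stable and unstable manifolds and linearize the Poincar\'e map $F$ on the latter. Then $F(\xi,\omega)=(\xi',\omega')$ with
$$\xi'=\Lambda(\mu)\,\xi\,(1+O(|\omega|)),\qquad|\omega'|\le\theta|\omega|,\qquad\theta<1 .$$
For $\mu=0$, pick points $(0,\omega_*)\in\Gamma$ and $(\xi_*,0)\in\eta$ close to the origin. The flow defines holomorphic transition maps $F_{in}$ from $\Pi$ to a neighborhood of the first point, and $F_{out}$ from a neighborhood of the second point to $\Sigma$. The map along a $k$-excursion is, by definition, $G=F_{out}\circ F^k\circ F_{in}$.

Let $L(w,\mu)$ be the linear part of $\xi\circ F_{in}$ at the origin. By conditions (iii) and (iv) of Definition~\ref{cycle}, the coefficients in $L$ of the first coordinate of $w$ and of $\mu$ are non-zero. Substitute $(w,\mu)=\Lambda(0)^{-k}(w',\mu')$ with bounded $(w',\mu')$, so that $\Lambda(\mu)^k/\Lambda(0)^k\to1$. The $i$-th factor $1+O(|\omega|)$ along the orbit is $1+O(\theta^i|\omega_*|)$, and for fixed $i$ it tends to a constant as $k\to\infty$. Hence, for some $a_0\neq0$,
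$$F^k\circ F_{in}\longrightarrow\big(a_0L(w',\mu'),0\big).$$
The convergence is uniform on a fixed complex neighborhood of the point $(0,\mu_*')$ defined by $a_0L(0,\mu'_*)=\xi_*$.

So $G$ converges on this neighborhood to a map that sends $(0,\mu_*')$ to $0\in\Sigma$. By condition (ii) of Definition~\ref{cycle}, the differential of the $x$-component of the limit at this point is a non-zero multiple of $L$. Denote it by $L_1(w')+a_1\,d\mu'$. By Hurwitz's theorem, $x\circ G(0)$ has a simple real zero $\mu_k=\Lambda(0)^{-k}(\mu'_*+o(1))$. Define real numbers $\eps=\eps(k)\ne0$ and $r_k$ by
$$\Lambda(0)^kL_1(1,0)\,|\eps|^{\nu_0}=-\eps,\qquad r_k=\Lambda(0)^{-k}\eps/a_1 .$$
Since $\nu_0>1$, we have $\eps\to0$. Since $\mu=O(|\Lambda(0)|^{-k})$ and $\log|\eps|=O(k)$, we have $|\eps|^{\nu(\mu)-\nu_0}\to1$. Thus $w=|\eps|^\nu(T,Z)$ corresponds to $w'=-\eps(1+o(1))(T,Z)/L_1(1,0)$. Taylor's formula at $(w,\mu)=(0,\mu_k)$, in the variables $(w',\mu')$, now gives (ii).
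\end{proof}

\subsection{One step of renormalization}

The fixed point extends to a neighborhood of $\overline\Omega$ by admissibility, so we can put
$$K=\frac{4\sup_\Omega|\psi_*'|}{|\psi_*'(0)|},\qquad\vartheta=\frac1{2K}.$$
Write $m=p^N$ and $\cT_\nu\psi=\cR_\nu^N\psi=\psi^{m,B}$, where $B=B(\psi,\nu)$ is the product of the $N$ scaling factors, and let $b=[B]^\nu$. At the fixed point $B=\beta_*^N$. Fix $N$ large, and then a small neighborhood $\mathcal O$ of $(\psi_*,\nu_0)$, so that $\delta(\nu_0)^N>8$ and on $\mathcal O$
\begin{equation}\label{choice}
|B|^\kappa\le\vartheta^3,\qquad|\arg[B]|\le\tfrac\kappa2\log\frac1{|B|},\qquad
\sup_{T\in\Omega}\left|\frac{(\cT_\nu\psi)'(T)}{\psi'(bT)}\right|\le K .
\end{equation}
We may also assume that $|b|<1$, and that in the composition \eqref{comp} for $\psi^{m,B}$ the points $t_i$ stay in a compact subset of $\Omega$ and the numbers $\log[x_i]$ stay bounded, for $i<m$.

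\begin{proposition}\label{step}
Let $\sigma$ be small, and let $G_q$ be $\sigma$-flat at the scale $\eps$, with a profile $\psi$ such that $(\psi,\nu)\in\mathcal O$. Then $G_{mq}$ is $\vartheta\sigma$-flat at the scale $\eps B$, and its profile is $\cT_\nu\psi+O(\sigma^2)$. The constants do not depend on $k$ or $q$.
\end{proposition}

\begin{proof}
The conditions on the new scale follow from \eqref{choice}. Let $T\in\Omega$ and $|Z|<\vartheta^2\sigma^2$, and let $x_1,\dots,x_m$ be the points \eqref{comp} for $\psi^{m,B}(T)$. By \eqref{schwarz},
$$X_1:=g_{q,\eps}(bT,bZ)=x_1+s,\qquad|s|\le|b|\vartheta^2\sigma,$$
and $s=0$ if $Z=0$. Apply \eqref{shadow} $m-1$ times. By induction $X_i=x_i+O(\sigma)$, so every application is legitimate and $g_{mq,\eps B}(T,Z)=X_m/B$ is defined. By the chain rule, the derivative of $x_m/B$ with respect to $x_1$ is $(\cT_\nu\psi)'(T)/(b\psi'(bT))$. Therefore
$$g_{mq,\eps B}(T,Z)=\cT_\nu\psi(T)+\frac{(\cT_\nu\psi)'(T)}{b\,\psi'(bT)}\,s+O(\sigma^2).$$
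For $Z=0$ this is the estimate of the profile. In general, \eqref{choice} shows that $g_{mq,\eps B}$ differs from its profile by at most $K\vartheta^2\sigma+O(\sigma^2)\le\vartheta\sigma$.
\end{proof}

\subsection{Scaling in the parameter}

\begin{proof}[Proof of Lemma~\ref{high}]
Let $\mathcal E\subset\cB$ be the stable spectral subspace at $(\psi_*,\nu_0)$, with an equivalent norm in which $D\cT_{\nu_0}$ contracts it. Introduce coordinates $(\xi,h)\in\bbC\times\mathcal E$ near $\psi_*$ by $\psi=W_\nu(\xi)+h$, and put $\Delta(\nu)=\delta(\nu)^N$. Rescale the argument of $W_\nu$ so that for $|\xi|<2$ and small $\|h\|$, $|\nu-\nu_0|$ we have $(\psi,\nu)\in\mathcal O$ and $\cT_\nu(\xi,h)=(\xi',h')$ with
\begin{equation}\label{normal}
\xi'=\Delta(\nu)\xi+O(\|h\|),\qquad\|h'\|\le\theta_0\|h\|,\qquad\theta_0<1 .
\end{equation}
Fix $\theta$ with $\max(\theta_0,\vartheta,1/3)<\theta<1$.

\emph{The initial disk.} By (U2) and the inclination lemma, we can choose $q_0=p^{n_0}$, a disk of parameters $c$ and admissible pairs $(q_0,\beta_0(c))$, such that for $\nu=\nu_0$ the curve $c\mapsto\psi_c^{q_0,\beta_0(c)}$ is a graph over $\{|\xi|<2\}$ with $\|h\|$ as small as we wish. We keep these fixed, restrict $c$ to the part of the graph over $\{|\xi|\le3/2\}$, and let $k\to\infty$.

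Put $\mu=\mu_k+r_kc$, $\eps_0=\eps(k)\beta_0(c)$ and $\sigma_0=\sup_c|\eps_0|^{\kappa/3}$, so that $\sigma_0\to0$. Applying Lemma~\ref{first} to each factor of $G_{q_0}$ gives
$$g_{q_0,\eps_0}(T,Z)\longrightarrow\psi_c^{q_0,\beta_0(c)}(T-\ell(Z)),$$
uniformly in $c$, in $T\in\Omega$, and in $Z$ from a small fixed ball. By Cauchy's estimate these functions are uniformly Lipschitz in $Z$ near $0$. So for large $k$ the map $G_{q_0}$ is $\sigma_0$-flat at the scale $\eps_0$. If $(\xi_0,h_0)$ is its profile, then $\|h_0\|$ is small, and there is a real univalent map $M_0\colon\bbD\to\bbC$ with $\xi_0(M_0(\zeta))=\zeta$.

\emph{Induction.} Let $\sigma_n=\vartheta^n\sigma_0$. As long as $|\xi_0|,\dots,|\xi_n|<1$, Proposition~\ref{step} produces the next scale $\eps_{n+1}$ and the next profile $(\xi_{n+1},h_{n+1})$, which are real holomorphic functions of $\mu$. Indeed, \eqref{normal} gives $\|h_{n+1}\|\le\theta_0\|h_n\|+O(\sigma_n^2)$, so that $\|h_n\|=O\big((\|h_0\|+\sigma_0^2)\theta^n\big)$ stays small. If $\|h_0\|$ is small and $k$ is large, it follows that
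\begin{equation}\label{scalar}
|\xi_{n+1}-\Delta(\nu)\xi_n|\le\theta^n/4,\qquad|\Delta(\nu)-\Delta(\nu_0)|\le1/4 .
\end{equation}
Suppose that $M_n$ has been constructed, with $\xi_n\circ M_n=\mathrm{id}$ and with $|\xi_i|<1$ on $M_n(\bbD)$ for $i\le n$. By \eqref{scalar}, $|\xi_{n+1}(M_n(z))-\Delta(\nu_0)z|\le1/2$ on $\bbD$. Since $\Delta(\nu_0)>8$, Rouch\'e's theorem shows that $\xi_{n+1}\circ M_n$ has a real univalent inverse branch $\varphi_n\colon\bbD\to\{|z|<1/4\}$. Put $M_{n+1}=M_n\circ\varphi_n$.

\emph{The limit.} We have $|\varphi_n'|\le1/3$ on $\{|z|\le1/4\}$. So the nested disks $M_n(\bbD)$ have diameters $O(3^{-n})$ and shrink to a real point $\mu_\infty$. On $M_n(\bbD)$ we have $\nu=\nu_\infty+O(3^{-n})$ and $h_n=O(\theta^n)$, which proves (i).

Let $\Delta=\Delta(\nu_\infty)$. Now \eqref{scalar} gives $\varphi_n(\zeta)=\zeta/\Delta+O(\theta^n)$ on $\bbD$, and hence $\Delta\varphi_n'=1+O(\theta^n)$ on $\{|\zeta|\le1/2\}$. The points $z_n=M_n^{-1}(\mu_\infty)$ satisfy $z_n=\varphi_n(z_{n+1})$, so $z_n=O(\theta^n)$. By the chain rule and dominated convergence,
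$$\Delta^nM_n'(\zeta)\longrightarrow C:=M_0'(z_0)\prod_{i\ge0}\Delta\varphi_i'(z_{i+1})$$
uniformly for $|\zeta|\le1/2$. The product converges absolutely, and its factors are non-zero by univalence, so $C\neq0$. Integrating from $z_n$ to $\zeta$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Fix a large $k$ and put $\mu_{k,\infty}=\mu_\infty$. By Proposition~\ref{open}, the scheme exists at the exponent $\nu_\infty$, and we take $W$, $\delta$, $\beta_*$, $\zeta_*$ at this exponent. Choose $j_0$ such that (U3) holds and $|\zeta_j|<1/2$ for $j\ge j_0$. Every large integer $l$ can be written uniquely as $l=n_0+nN+j$ with $j_0\le j<j_0+N$.

Fix $j$, and let $\mu=M_n(\zeta)$. By Lemma~\ref{high}(i), \eqref{shadow} and (U3),
\begin{equation}\label{limit}
\eps_n^{-1}x^{(iq_n)}\longrightarrow f^i_{W(\zeta)}(0),\qquad1\le i\le p^j,
\end{equation}
as $n\to\infty$, uniformly on a complex neighborhood of the segment from $0$ to $\zeta_j$. For real $\zeta$ all branches of logarithms used above are real, so the left-hand side refers to the actual separatrix. The numbers $x^{(q)}$ with $q<p^l$ not divisible by $q_n$ are non-zero, because they are intermediate points in applications of $G_{q_n}$.

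By (U3) and Hurwitz's theorem, the only zero of the functions $x^{(q)}$, $q\le p^l$, near the segment is a simple real zero $\zeta_{j,n}\to\zeta_j$ of $x^{(p^l)}$. Put $\mu_{k,l}=M_n(\zeta_{j,n})$. Since $z_n\to0$, statement (i) follows. By Lemma~\ref{high}(ii),
$$\delta^l(\mu_{k,l}-\mu_{k,\infty})\longrightarrow\delta^{n_0+j}C\zeta_j=\delta^{n_0}C\zeta_*\ne0 .$$
This limit does not depend on $j$, which proves (ii).

At $\mu_\infty$ all the points $G_{q_n}(0)$ are defined, so $\Gamma$ makes infinitely many $k$-excursions. Let $f=f_{W(0)}$. By admissibility, the critical orbit of $f$ is defined for all times and never returns to $0$, and $f^{p^j}(0)=\beta_*^jf(0)$. As in \eqref{limit}, at $\mu_\infty$ we have $\eps_n^{-1}x^{(p^jq_n)}\to\beta_*^jf(0)$ for $0\le j\le N$. This gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{schemes}}

\subsection{Doubling with an exponent near $2$}

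Take $\Omega$, $\beta$ and $\psi_*$ from Theorem~\ref{classical}. The maps $t_0=\beta_*^2T$ and $t_1=\psi_*(\beta_*^2T)^2$ send $[0,1]$ into itself, their derivatives are less than $0.52$ in modulus, and $x_1>0.7$ on $[0,1]$. So $(2,\beta_*)$ is admissible if $r$ is small. We may also assume that $\psi_*'\ne0$ on $\overline\Omega$.

Let $q=2^n$ and $\beta_0(c)=f_{\psi_c}^q(0)$. The function $\psi_c^{q,\beta_0(c)}$ is a polynomial whose derivative is a non-zero multiple of $x_1\cdots x_{q-1}$. At the Feigenbaum parameter it converges to $\psi_*$ as $n\to\infty$. Hence the pair $(q,\beta_0)$ is admissible for large $n$, and (U2) follows from Theorem~\ref{classical}.

In the quadratic family, no map strictly between the Feigenbaum parameter and the superattracting parameter of period $2^j$ in the doubling cascade has a periodic critical point of period at most $2^j$. The holonomy carries the latter parameter to a point $W(\zeta_j)$, and renormalization gives $\zeta_j=\delta\zeta_{j+1}$. Near $W(\zeta_j)$ the hybrid class is the regular level set $f^{2^j}(0)=0$, so the zero at $\zeta_j$ is simple by transversality. This proves (U3). Proposition~\ref{open} extends the scheme to $\nu$ near $2$.

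\subsection{Doubling with an exponent near $1$}

This is the regime of \cite{CEL}; we verify our conditions directly. Let $\nu=1+\alpha$, $L=\alpha\log(1/\alpha)$, $\Omega=\{|T|<2\}$ and $\beta=f_\psi^2(0)$. The operator takes values in the hyperplane $\psi(0)=1$, so it suffices to study it there. Write
$$\psi(T)=1-T+L\phi(T),\qquad\phi(0)=0,\qquad z=-\phi(1),$$
and consider the region $\|\phi\|<5$, $|z-1|<3/4$. Then $\beta=-Lz$. As $\alpha\to0$ we have $\alpha=o(L)$ and $(Lz)^\alpha=1-L+o(L)$. With $b=(Lz)^\nu$, the composition \eqref{comp} gives $x_1=1+O(L)$ and
\begin{align*}
t_1&=1-bT\big(1-L\phi'(0)+o(L)\big),\\
x_2&=\beta+bT\big(1-L\phi'(0)-L\phi'(1)+o(L)\big).
\end{align*}
So $(2,\beta)$ is admissible. In the coordinate $\phi$, the holomorphic operators $\cR_\nu$ converge uniformly to the affine map
$$\phi\mapsto\big(1+\phi'(0)+\phi'(1)\big)T .$$
Its image is the line $\phi=-zT$, on which it acts by $z\mapsto2z-1$.

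For small $\alpha$, therefore, $\cR_\nu$ has a unique fixed point near $\phi=-T$. It satisfies (U1) with $\delta\to2$, and its unstable manifold is $C^1$-close to this line. The line is also the family $\psi_c^{1,c}(T)=1-c^\alpha T$, which gives (U2). Along the unstable manifold, $f(0)$, $f^2(0)$ and $f^3(0)$ do not vanish, while $f^4(0)=-\beta L(2z-1+o(1))$ has a single simple zero, near $z=1/2$. This gives (U3), by Remark~\ref{onej}. The uniqueness of the fixed point shows that its local continuations in $\nu$ agree.

\subsection{Large periods}

For $\nu=2$, fixed points of large period were constructed by Eckmann, Epstein and Wittwer \cite{EEW}. All estimates below are uniform for $\nu$ in a compact subset of $(1,\infty)$.

Let $c_0=2^{1/(\nu-1)}$ and $\Omega=\{|T|<3c_0\}$. The map $c_0-|x|^\nu$ has the orbit $0\mapsto c_0\mapsto-c_0$, and $-c_0$ is a fixed point with multiplier $2\nu$. The inverse of its left branch is a univalent contraction of a neighborhood $U$ of $[-c_0,0]$ into itself, with image in the left half-plane. This persists for $\psi\in\cB$ near $\psi_{c_0}$. Let $\Lambda(\psi)$ be the multiplier of the fixed point, and let $\chi=\chi_\psi$ be its Koenigs coordinate on $U$, normalized by $\chi(0)=1$. For small $t$ put
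$$A(\psi,t)=\chi\big(\psi(\psi(t)^\nu)\big).$$
At $(\psi_{c_0},0)$ we have $A=0$ and $\partial_tA>0$. In the family $\psi_c$, the second image of $0$ moves with velocity $1-2\nu$ and the fixed point with velocity $1/(1-2\nu)$. Since $\nu>1$, this gives $\partial_cA<0$.

If $\Lambda^{p-2}A(\psi,t_0)$ is close to $1$, then the composition \eqref{comp} of length $p$ is defined, the points $x_2,\dots,x_{p-1}$ are the successive left preimages of $x_p$, and
$$x_p=\chi^{-1}\big(\Lambda^{p-2}A(\psi,t_0)\big).$$
Define holomorphic functions $\beta=-\lambda$ and $z$ of $(\psi,\nu)$ by
$$\lambda^{1-\nu}=\frac{\Lambda^{p-2}\,\partial_tA(\psi,0)}{\chi'(0)},\qquad
A(\psi,0)=\Lambda^{2-p}\big(1-z\lambda\chi'(0)\big).$$
On the ball $\|\psi-\psi_{c_0}\|<p^{-2}$ we have $\Lambda^p=(2\nu)^p(1+o(1))$ and $|\lambda|\asymp\lambda_p:=(2\nu)^{-p/(\nu-1)}$. If moreover $|z|<3c_0$, then $(p,\beta)$ is admissible for large $p$, and Taylor's formula gives
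\begin{equation}\label{rankone}
\cR_\nu\psi(T)=z-T+O(\lambda_p).
\end{equation}

Write $\psi=c-T+h$ with $h(0)=0$. Since $\partial_cA\ne0$, the equation defining $z$ can be solved for $c=C(z,h)$ when $|z|<3c_0$ and $\|h\|<2p^{-3}$. The solution satisfies
$$C=c_0+O(p^{-3}),\qquad\partial_hC=O(1),\qquad|\partial_zC|\asymp\lambda_p(2\nu)^{-p},$$
and $\partial_zC>0$ at real points. So $(z,h)$ are coordinates on an open subset of $\cB$. By \eqref{rankone}, $\cR_\nu\psi=c'-T+h'$, where $c'-z$ and $h'$ are $O(\lambda_p)$. By Cauchy's estimates, their derivatives are $O(p^3\lambda_p)$ on the box $|z|\le2c_0$, $\|h\|\le p^{-3}$.

Given $(z',h)$ in this box, the equation $c'(z,h)=C(z',h'(z,h))$ has a unique solution $z=c_0+o(1)$, by the contraction principle. Thus the relation $\cR_\nu(z,h)=(z',h')$ can be written in the cross form $(z,h')=\Phi(z',h)$, where $\Phi$ maps the box into itself and $\|D\Phi\|=o(1)$. It follows that $\cR_\nu$ has a unique fixed point in the box, and that it is real and hyperbolic. Its unstable manifold is a graph over the whole $z$-disk, and its stable manifold is a graph over the whole $h$-ball, both with slope $o(1)$. Differentiating $c'=C(z',h')$ along the unstable direction, we get
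$$\delta=\frac{1+o(1)}{\partial_zC}\asymp(2\nu)^{p\nu/(\nu-1)} .$$
This proves (U1) and the second limit in \eqref{asymp}. Also $\psi_*'(0)=-1+o(1)$ and $-1<\beta_*<0$.

The family $\psi_c$ is the disk $h=0$, which crosses the stable manifold transversally, so (U2) holds. Along the unstable manifold the points $f^i(0)$, $0<i<p$, do not vanish, while $f^p(0)=\beta c'$ has a single simple zero, near $z=0$. The fixed point has $z=c_0+o(1)$, so (U3) follows from Remark~\ref{onej}. As before, the uniqueness of the fixed point makes $\delta_p$ and $\beta_p$ analytic on all of $J$. This completes the proofs of Theorem~\ref{schemes} and Theorem~\ref{main}. \qed

\begin{thebibliography}{BLMP}

\bibitem[ACT]{ACT} A.~Arneodo, P.~Coullet and C.~Tresser, \emph{A possible new mechanism for the onset of turbulence}, Phys. Lett. A \textbf{81} (1981), 197--201.

\bibitem[BLMP]{BLMP} R.~Bam\'on, R.~Labarca, R.~Ma\~n\'e and M.~J.~Pacifico, \emph{The explosion of singular cycles}, Publ. Math. IH\'ES \textbf{78} (1993), 207--232.

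\bibitem[CCT]{CCT} P.~Collet, P.~Coullet and C.~Tresser, \emph{Scenarios under constraint}, J. Physique Lett. \textbf{46} (1985), 143--147.

\bibitem[CEK]{CEK} P.~Collet, J.-P.~Eckmann and H.~Koch, \emph{Period doubling bifurcations for families of maps on $\bbR^n$}, J. Statist. Phys. \textbf{25} (1981), 1--14.

\bibitem[CEL]{CEL} P.~Collet, J.-P.~Eckmann and O.~E.~Lanford, \emph{Universal properties of maps on an interval}, Comm. Math. Phys. \textbf{76} (1980), 211--254.

\bibitem[EEW]{EEW} J.-P.~Eckmann, H.~Epstein and P.~Wittwer, \emph{Fixed points of Feigenbaum's type for the equation $f^p(\lambda x)\equiv\lambda f(x)$}, Comm. Math. Phys. \textbf{93} (1984), 495--516.

\bibitem[FMP]{FMP} E.~de~Faria, W.~de~Melo and A.~Pinto, \emph{Global hyperbolicity of renormalization for $C^r$ unimodal mappings}, Ann. of Math. \textbf{164} (2006), 731--824.

\bibitem[GY]{GY} I.~Gorbovickis and M.~Yampolsky, \emph{Renormalization for unimodal maps with non-integer exponents}, Arnold Math. J. \textbf{4} (2018), 179--191.

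\bibitem[HY]{HY} A.~J.~Homburg and T.~Young, \emph{Universal scalings in homoclinic doubling cascades}, Comm. Math. Phys. \textbf{222} (2001), 269--292.

\bibitem[La]{La} O.~E.~Lanford, \emph{A computer-assisted proof of the Feigenbaum conjectures}, Bull. Amer. Math. Soc. \textbf{6} (1982), 427--434.

\bibitem[Ly]{Ly} M.~Lyubich, \emph{Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. \textbf{149} (1999), 319--420.

\bibitem[LZ]{LZ} D.~V.~Lyubimov and M.~A.~Zaks, \emph{Two mechanisms of the transition to chaos in finite-dimensional models of convection}, Physica D \textbf{9} (1983), 52--64.

\bibitem[McM]{McM} C.~McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton Univ. Press, 1996.

\bibitem[PR]{PR} M.~J.~Pacifico and A.~Rovella, \emph{Unfolding contracting singular cycles}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 691--700.

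\bibitem[PT]{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

\bibitem[Ro]{Ro} A.~Rovella, \emph{The dynamics of perturbations of the contracting Lorenz attractor}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 233--259.

\bibitem[SSTC]{SSTC} L.~P.~Shilnikov, A.~L.~Shilnikov, D.~V.~Turaev and L.~O.~Chua, \emph{Methods of qualitative theory in nonlinear dynamics}, Parts I and II, World Scientific, 1998 and 2001.

\bibitem[Su]{Su} D.~Sullivan, \emph{Bounds, quadratic differentials, and renormalization conjectures}, AMS Centennial Publications, Vol.~II, 1992, 417--466.

\end{thebibliography}
\end{document}
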